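\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\NE}{{\nearrow}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{\bf Walks in the quarter plane:\\ Kreweras' model by a difference of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kreweras walks are the walks in the first quadrant that start at the origin and take North-East, West and South steps. We prove Bousquet-M\'elou's algebraic expression for their generating function by dividing one elementary identity by another. The proof uses no root of the kernel, no extraction of positive parts and no invariant lemma. The formula it produces reflects a factorization of the walks, which gives a second, constructive, proof. The same formula shows that the stationary generating function of the Flatto--Hahn chain is a product of three copies of the counting series.
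\end{abstract}

\section{Introduction}

A \emph{Kreweras walk} is a finite sequence of steps $(1,1)$, $(-1,0)$ and $(0,-1)$ which, started at the origin, never leaves the quadrant $i,j\ge0$. Kreweras~\cite{kreweras} found that exactly
\[
\frac{4^n}{(n+1)(2n+1)}\binom{3n}{n}
\]
of them are back at the origin after $3n$ steps, and that a similar formula holds for each endpoint on an axis. The generating function is algebraic (Gessel~\cite{gessel}). Both facts are contained in the main theorem of Bousquet-M\'elou's paper~\cite{mbm}, which is Theorem~\ref{thm:main} below.

The known proofs are of four kinds. The oldest ones check a conjectured answer. They do so through hypergeometric identities~\cite{kreweras,niederhausen}, or through an auxiliary equation valid where the kernel of the problem vanishes~\cite{gessel}. Later checks rely on computer algebra~\cite{kauers-zeilberger,bostan-kauers}. Next come the proofs by the kernel method~\cite{mbm-versailles,mbm}. Those of~\cite{mbm} combine several substitutions in the functional equation, factor a discriminant, and separate positive from negative powers. Thirdly, Bernardi~\cite{bernardi} gave a bijection with decorated triangulations, later extended with Holden and Sun~\cite{bhs}. It proves the formula above, and reduces the other endpoints on the axis to the enumeration of triangulations of a polygon. Finally, the shortest proof that we know of is by Tutte's invariants, and is due to Bernardi, Bousquet-M\'elou and Raschel~\cite{bbmr}; see also~\cite{mbm-three} for a streamlined form of the method. One constructs two invariants and proves an ``invariant lemma'' to relate them. This gives a quadratic equation with one catalytic variable and an unknown constant, which one then has to solve.

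Why not simply substitute the answer in the equation that builds the walks step by step? The obstacle is that the candidate series is a fraction whose denominator is the kernel, and one must show that its expansion has no negative power of $x$ or $y$. Our observation is that the kernel is, up to a trivial factor, a difference of two squares $I(x)^2-I(y)^2$, while the numerator is $I(x)+I(y)$. After cancellation the denominator is a power series with constant term $1$, and the obstacle is gone. This is the whole proof (Section~\ref{sec:squares}). The series $I$ and its square are the two invariants of~\cite{bbmr}. What we add is the cancellation, which replaces both the invariant lemma and the solution of the catalytic equation.

The rest of the paper is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:prime} explains the cancellation by a factorization of the walks, and derives the theorem again without knowing the answer in advance. We then deduce two further theorems of~\cite{mbm}: the enumeration of walks ending on the diagonal (Section~\ref{sec:diag}), and the solution of Flatto and Hahn's equation~\cite{flatto-hahn} (Section~\ref{sec:proba}). We do not treat the time-dependent law studied in~\cite[Sec.~4]{mbm}.

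\medskip
We end with some notation. We write $\bx=1/x$, and similarly $\by$ and $\bz$. The ring of power series in $t$ whose coefficients are polynomials in $x$ and $y$ is $\qs[x,y][[t]]$. The identities of Section~\ref{sec:count} are between Laurent series in $t$, and square roots are taken with constant term $1$. The only outside result we use is the Lagrange inversion formula~\cite[Sec.~5.4]{stanley}: if $U=t\varphi(U)$ with $\varphi(0)\neq0$, and $H$ is a polynomial, then for $N\ge1$,
\[
[t^N]H(U)=\frac1N\,[u^{N-1}]\,H'(u)\varphi(u)^N .
\]

\section{Enumeration: the generating function of the walks}\label{sec:count}

Let $a_{i,j}(n)$ count the Kreweras walks with $n$ steps and endpoint $(i,j)$, and put
\[
Q(x,y)=\sum_{i,j,n\ge0}a_{i,j}(n)\,x^iy^jt^n .
\]
Sorting the walks by their last step gives
\begin{equation}\label{eq:steps}
Q(x,y)=1+txy\,Q(x,y)+t\,\frac{Q(x,y)-Q(0,y)}{x}+t\,\frac{Q(x,y)-Q(x,0)}{y}.
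\end{equation}
This equation has only one solution in $\qs[x,y][[t]]$, since it expresses the coefficient of $t^n$ in terms of that of $t^{n-1}$. We normalize the \emph{kernel} as
\[
K(x,y)=\bx+\by+xy-\frac1t .
\]
After multiplication by $xy$, Equation~\eqref{eq:steps} takes the equivalent form
\begin{equation}\label{eq:main}
K(x,y)\bigl(1+txy\,Q(x,y)\bigr)
=\Bigl(\bx-\frac1{2t}+txQ(x,0)\Bigr)+\Bigl(\by-\frac1{2t}+tyQ(0,y)\Bigr).
\end{equation}

\begin{Theorem}[Walks ending on an axis; Theorem 1 of~\cite{mbm}]\label{thm:main}
Define the power series $W$ by $W=t(2+W^3)$. Then
\begin{equation}\label{eq:axis}
Q(x,0)=\frac1{tx}\left(\frac1{2t}-\frac1x-\Bigl(\frac1W-\frac1x\Bigr)\sqrt{1-xW^2}\right).
\end{equation}
With $C_i=\binom{2i}{i}/(i+1)$, the coefficient of $x^i$ in this series is
\begin{equation}\label{eq:Fi}
F_i:=\frac{W^{2i+1}}{2\cdot4^i\,t}\left(C_i-\frac{C_{i+1}W^3}{4}\right),
\end{equation}
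and for all $i,n\ge0$,
\begin{equation}\label{eq:numbers}
a_{i,0}(3n+2i)=\frac{4^n(2i+1)}{(n+i+1)(2n+2i+1)}\binom{2i}{i}\binom{3n+2i}{n}.
\end{equation}
\end{Theorem}

The proof gives at the same time the series for all endpoints, in the form
\begin{equation}\label{eq:QP}
Q(x,y)=\frac{P(x,y)}{1-txyP(x,y)},\qquad\text{where}\qquad P(x,y):=\sum_{i,j\ge0}F_{i+j}\,x^iy^j .
\end{equation}

\begin{Theorem}[The diagonal; Theorem 2 of~\cite{mbm}]\label{thm:diag}
The series $Q_d(z)=\sum_{i,n}a_{i,i}(n)z^it^n$ is given by
\[
tQ_d(z)=\bz+\frac{W-\bz}{\sqrt{D(z)}},\qquad D(z)=1-zW(1+W^3/4)+z^2W^2/4 .
\]
\end{Theorem}

\subsection{A difference of two squares}\label{sec:squares}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $F_i$ by~\eqref{eq:Fi}, define $P$ as in~\eqref{eq:QP}, and let $F(x)=\sum_iF_ix^i$. Since $F_i$ is a multiple of $t^{2i}$, the series $P$ lies in $\qs[x,y][[t]]$. The equation for $W$ reads $1/t=2/W+W^2$. Together with the expansion $\sqrt{1-4s}=1-2\sum_{i\ge0}C_is^{i+1}$, it gives
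\begin{equation}\label{eq:I}
I(x):=\Bigl(\bx-\frac1W\Bigr)\sqrt{1-xW^2}\;=\;\bx-\frac1{2t}+txF(x).
\end{equation}
The first expression of $I$ shows that $I(x)^2=\bx^2-\bx/t-x+2W+1/W^2$. Hence
\begin{equation}\label{eq:squares}
I(x)^2-I(y)^2=(\bx-\by)\,K(x,y).
\end{equation}
As $xF(x)-yF(y)=(x-y)P(x,y)$, the second expression shows that
\begin{equation}\label{eq:diff}
I(x)-I(y)=(\bx-\by)\bigl(1-txyP(x,y)\bigr).
\end{equation}
Divide~\eqref{eq:squares} by~\eqref{eq:diff}. With $Q^*=P/(1-txyP)$, the result is
\[
I(x)+I(y)=K(x,y)\bigl(1+txy\,Q^*(x,y)\bigr).
\]
Now $Q^*$ belongs to $\qs[x,y][[t]]$, and $Q^*(x,0)=F(x)$, $Q^*(0,y)=F(y)$. So the last identity says that $Q^*$ solves~\eqref{eq:main}. Therefore $Q=Q^*$, which proves~\eqref{eq:axis}, \eqref{eq:Fi} and~\eqref{eq:QP}.

It remains to read off the coefficients. The series $U=W/2$ satisfies $U=t(1+4U^3)$, and $tF_i=H(U)$ with $H(u)=C_iu^{2i+1}-2C_{i+1}u^{2i+4}$. Since $(i+2)C_{i+1}=2(2i+1)C_i$, we have $H'(u)=(2i+1)C_iu^{2i}(1-8u^3)$. Lagrange inversion with $N=3n+2i+1$ gives
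\[
a_{i,0}(3n+2i)=\frac{4^n(2i+1)C_i}{N}\left(\binom Nn-2\binom N{n-1}\right)
=\frac{4^n(2i+1)C_i}{N}\binom Nn\frac{i+1}{n+i+1}.
\]
This is~\eqref{eq:numbers}, because $\frac1N\binom Nn=\frac1{2n+2i+1}\binom{3n+2i}{n}$.
\end{proof}

For later use, put $M(x,y)=1+txy\,Q(x,y)$. This series is symmetric in $x$ and $y$, has nonnegative coefficients, and equals $1$ when $xy=0$. We have proved that
\begin{align}
K(x,y)\,M(x,y)&=I(x)+I(y),\label{eq:A}\\
\bigl(I(x)-I(y)\bigr)\,M(x,y)&=\bx-\by .\label{eq:B}
\end{align}
Solving~\eqref{eq:A} for $Q$ gives the expression of the complete generating function stated in~\cite{mbm}.

\subsection{Prime walks}\label{sec:prime}

Formula~\eqref{eq:QP} suggests that a walk is a sequence of pieces joined by North-East steps, and that the number of pieces ending at $(i,j)$ depends only on $i+j$. We now prove this directly. The argument uses neither~\eqref{eq:steps} nor the solution found above.

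Call a North-East step of a Kreweras walk \emph{free} if the steps that follow it form a Kreweras walk by themselves (possibly empty). Call the walk \emph{prime} if it has no free step. A walk with a free step has both final coordinates positive, so all walks ending on an axis are prime. Let $P_{i,j}$ be the length generating function of the prime walks ending at $(i,j)$.

\begin{Proposition}\label{prop:prime}
Every Kreweras walk factors uniquely as $w_0\NE w_1\NE\cdots\NE w_k$ with $w_0,\dots,w_k$ prime. Moreover $P_{i,j}=f_{i+j}$, where the power series $f_0,f_1,\dots$ are defined by
\begin{equation}\label{eq:tutte}
f_m=\mathbf 1_{m=0}+2tf_{m+1}+t^2\sum_{k=0}^{m-1}f_kf_{m-1-k}.
\end{equation}
\end{Proposition}

\begin{proof}
Prefixes and concatenations of Kreweras walks are Kreweras walks. Hence, if $u$ and $v$ are Kreweras walks, the free steps of $u\NE v$ are those of $u$, those of $v$, and the step between them. The factorization is thus obtained by cutting at the free steps, and in no other way.

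A nonempty prime walk cannot end with a North-East step. Suppose that we add a West step to a Kreweras walk $w$ ending at $(i+1,j)$. The result is prime if and only if, for each free step of $w$, the part $v$ of $w$ that follows this step ends on the vertical axis when started at the origin. Such a $v$ is prime, so $w$ has at most one free step. The condition therefore means that either $w$ is prime, or $w=u\NE v$ for prime walks $u$ and $v$ ending at $(i,j-1-k)$ and $(0,k)$, for some $k$. South steps are symmetric, and we obtain
\begin{equation}\label{eq:primes}
P_{i,j}=\mathbf 1_{i=j=0}+tP_{i+1,j}+tP_{i,j+1}
+t^2\sum_{k=0}^{j-1}P_{0,k}P_{i,j-1-k}+t^2\sum_{\ell=0}^{i-1}P_{i-1-\ell,j}P_{\ell,0}.
\end{equation}
Each of the systems~\eqref{eq:tutte} and~\eqref{eq:primes} has a unique solution, by induction on the exponent of $t$. Substitute $f_{i+j}$ for $P_{i,j}$ in~\eqref{eq:primes}, and put $m=i+j$. The first sum consists of the terms $f_kf_{m-1-k}$ with $0\le k<j$, and the second of those with $j\le k<m$. So~\eqref{eq:primes} becomes~\eqref{eq:tutte}, and $P_{i,j}=f_{i+j}$.
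\end{proof}

In particular $Q(x,0)=\sum_mf_mx^m$, and Brown's quadratic method~\cite{brown} now produces~\eqref{eq:axis}. Indeed, let $J(x)=1-x/(2t)+tx^2Q(x,0)$. Equation~\eqref{eq:tutte} states that the coefficient of $x^{m+3}$ in $J(x)^2$ is $-\mathbf 1_{m=0}$. Thus
\[
J(x)^2=1-x/t+cx^2-x^3
\]
for some $c$ independent of $x$. The power series $V$ defined by $V=2t+2t^2V^2Q(V,0)$ cancels $J$, so it is a double root of this cubic. In view of its first and last coefficients, the cubic is $(1-x/V)^2(1-xV^2)$. The coefficient of $x$ gives $1/t=2/V+V^2$, that is, $V=W$. Hence $J(x)=(1-x/W)\sqrt{1-xW^2}$, which is~\eqref{eq:axis}.

\medskip
\noindent{\bf Remark.} Cutting at free steps is a planar version of the classical last-passage decomposition. Read backwards, prime walks are the walks that encode percolated triangulations of a polygon in~\cite[Sec.~2]{bhs}, and the equality $P_{i,j}=P_{i+j,0}$ is implicit in that bijection. Equation~\eqref{eq:tutte} is Tutte's recursion for loopless triangulations of an $(m+2)$-gon, with a weight $2$ per inner vertex; see~\cite{gkk} for the link between the walks and the peeling of triangulations. The point of Proposition~\ref{prop:prime} is that no map is needed to obtain it.

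\subsection{The diagonal}\label{sec:diag}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
We expand $1/K$ in partial fractions, as is done in~\cite[Sec.~2.3]{mbm}. By~\eqref{eq:A} and the symmetry in $x$ and $y$,
\[
1+tzQ_d(z)=[x^0]\,M(x,z\bx)=2\,[x^0]\,\frac{I(x)}{K(x,z\bx)} .
\]
Define the power series $X$ by $X=t(1+zX+\bz X^2)$, and put $\delta=1/X-\bz X$. Then $K(x,z\bx)=-(1-\bx X)(1-x\bz X)/X$, so that
\[
\frac1{K(x,z\bx)}=-\frac1\delta\Bigl(\sum_{n\ge0}(\bx X)^n+\sum_{n\ge1}(x\bz X)^n\Bigr).
\]
As $I(x)-\bx$ has no negative power of $x$, the product of $I(x)$ by the bracket has constant term $I(X)-1/X+\bz X=I(X)-\delta$. Hence $1-tzQ_d(z)=2I(X)/\delta$.

The definition of $X$ says that $K(X,\bz)=0$. By~\eqref{eq:squares},
\[
I(X)^2=I(\bz)^2=\frac{1-\bz W^2}{W^2}\,(1-zW)^2 .
\]
On the other hand, using $1/t=2/W+W^2$,
\[
\delta^2=\Bigl(\frac1t-z\Bigr)^2-4\bz=4\,\frac{1-\bz W^2}{W^2}\,D(z).
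\]
Thus $1-tzQ_d(z)=\pm(1-zW)/\sqrt{D(z)}$, and setting $t=0$ shows that the sign is $+$.
\end{proof}

\section{Probability: the stationary distribution as a product}\label{sec:proba}

Let $p,q,r$ be positive numbers with sum $1$. Consider the Markov chain on the quadrant that attempts a West, South or North-East step with respective probabilities $p$, $q$ and $r$, and stays in place if the step would leave the quadrant. This chain is irreducible. A family $(g_{i,j})$ is invariant under its transition matrix exactly when $G(x,y)=\sum g_{i,j}x^iy^j$ satisfies Flatto and Hahn's equation
\begin{equation}\label{eq:FH}
(1-p\bx-q\by-rxy)\,G(x,y)=q(1-\by)\,G(x,0)+p(1-\bx)\,G(0,y).
\end{equation}
We say that $G$ is \emph{summable} if it converges absolutely for $|x|,|y|\le1$.

\subsection{The result}

In this section $t$ is a number. We set
\[
t=(pqr)^{1/3},\qquad \alpha=t/p,\qquad \beta=t/q .
\]
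Apart from the product formula~\eqref{eq:product}, the following is Theorem 3 of~\cite{mbm}, which is itself a reformulation of the result of~\cite{flatto-hahn}.

\begin{Theorem}[Flatto and Hahn's equation]\label{thm:FH}
Equation~\eqref{eq:FH} has a nonzero summable solution if and only if $r<\min(p,q)$. In that case the summable solutions are the multiples of
\begin{equation}\label{eq:product}
G(x,y)=M(\alpha x,\beta y)\,M(\alpha x,\alpha)\,M(\beta y,\beta).
\end{equation}
If $w$ denotes the least positive root of $w=2+pqrw^3$, then
\begin{equation}\label{eq:Gx0}
G(x,0)=\frac{\bigl(1-\frac{x}{pw}\bigr)\sqrt{1-xqrw^2}-\frac{qx}{p}\bigl(1-\frac1{qw}\bigr)\sqrt{1-prw^2}}{(1-qx/p)(1-rx/p)},
\end{equation}
and $G(0,y)$ is obtained by exchanging $p$ with $q$ and $x$ with $y$. For $p=q$, one has $w=1/p$ and $G(x,0)=G(0,x)=1/\sqrt{1-rx/p}$.
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:FH}}

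\noindent{\bf Uniqueness and necessity.} This part is standard. Let $g$ be a summable invariant family and $T$ the transition matrix. Then $|g|\le|g|T$ entrywise, and both sides have the same sum. So $|g|$ is invariant, and by irreducibility $g$ vanishes everywhere or nowhere. A summable solution is therefore determined by $g_{0,0}$. If $g\ne0$, take for $G$ the series of $|g|$, set $y=1$ in~\eqref{eq:FH} and divide by $1-\bx$. This gives $(p-rx)G(x,1)=pG(0,1)>0$. Letting $x\to1$ we get $r<p$, and symmetrically $r<q$. We assume from now on that $r<\min(p,q)$.

\medskip
\noindent{\bf Convergence.} Say $p\le q$, and put $\gamma=t/\sqrt{pr}$, so that $\gamma>\alpha\ge\beta$. We have
\[
t\,(2/\gamma+\gamma^2)=2\sqrt{pr}+q<1 .
\]
Thus even the series of unconstrained walks converges at $x=y=\gamma$. It follows that $Q$ and $M$ converge absolutely for $|x|,|y|\le\gamma$. The series~\eqref{eq:product} is therefore summable, and~\eqref{eq:A} and~\eqref{eq:B} hold for $0<|x|,|y|\le\gamma$, with $I(x)=\bx-1/(2t)+txQ(x,0)$.

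\medskip
\noindent{\bf The product is a solution.} We have $tK(\alpha x,\beta y)=p\bx+q\by+rxy-1$. This vanishes at $x=y=1$, so~\eqref{eq:A} gives $I(\alpha)+I(\beta)=0$. Using~\eqref{eq:A} once more,
\[
(p\bx+q\by+rxy-1)\,M(\alpha x,\beta y)=t\bigl(I(\alpha x)-I(\alpha)\bigr)+t\bigl(I(\beta y)-I(\beta)\bigr).
\]
Multiply by $M(\alpha x,\alpha)M(\beta y,\beta)$ and apply~\eqref{eq:B} to each of the two differences. The series~\eqref{eq:product} satisfies
\[
(p\bx+q\by+rxy-1)\,G(x,y)=p(\bx-1)\,M(\beta y,\beta)+q(\by-1)\,M(\alpha x,\alpha).
\]
Since $G(0,y)=M(\beta y,\beta)$ and $G(x,0)=M(\alpha x,\alpha)$, this is~\eqref{eq:FH}. Note that $G(0,0)=1$.

\medskip
\noindent{\bf The explicit form.} Starting from $0$, the iterates of $z\mapsto2+t^3z^3$ increase coefficientwise to the series $W/t$. Numerically, they stay below any $z>0$ such that $2+pqrz^3\le z$. The number $1/\sqrt{pq}$ has this property, because $2\sqrt{pq}\le p+q$. Hence $W/t$ converges to the least positive root $w$, and $w\le1/\sqrt{pq}$. Consequently $\alpha W^2=qrw^2\le r/p<1$ and $\beta W^2=prw^2\le r/q<1$. So the closed form~\eqref{eq:I} applies for $0<|x|,|y|\le1$, and gives
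\[
tI(\alpha x)=\Bigl(p\bx-\frac1w\Bigr)\sqrt{1-xqrw^2},\qquad
tI(\beta y)=\Bigl(q\by-\frac1w\Bigr)\sqrt{1-yprw^2}.
\]
By~\eqref{eq:A},
\[
G(x,0)=M(\alpha x,\alpha)=\frac{I(\alpha x)-I(\beta)}{K(\alpha x,\alpha)},
\qquad\text{where}\qquad
tK(\alpha x,\alpha)=p\bx\Bigl(1-\frac{qx}p\Bigr)\Bigl(1-\frac{rx}p\Bigr).
\]
This is~\eqref{eq:Gx0}, and $G(0,y)$ is symmetric. Finally, let $p=q$. The function $2+pqrz^3-z$ is convex for $z>0$, and vanishes at $1/p$ with slope $3r-1<0$. So $w=1/p$, and~\eqref{eq:Gx0} reduces to $1/\sqrt{1-rx/p}$.\qed

\subsection{Comments on the product formula}

The stationary distribution of the chain has generating function $G(x,y)/G(1,1)$. The three factors in~\eqref{eq:product} have nonnegative coefficients. The stationary position is thus distributed as a sum of three independent random vectors, of which the second is horizontal and the third vertical.

The chain of~\cite[Sec.~3]{mbm} is the present one observed only when it moves. Its stationary probabilities are proportional to $g_{i,j}$ times the probability of moving from $(i,j)$. This factor is $r$ at the origin, $p+r$ elsewhere on the horizontal axis, $q+r$ elsewhere on the vertical axis, and $1$ off the axes.

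\begin{thebibliography}{99}

\bibitem{bernardi}
O.~Bernardi, Bijective counting of Kreweras walks and loopless triangulations, \emph{J. Combin. Theory Ser.~A} 114 (2007), 931--956.

\bibitem{bbmr}
O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel, Counting quadrant walks via Tutte's invariant method, \emph{Combinatorial Theory} 1 (2021), \#3.

\bibitem{bhs}
O.~Bernardi, N.~Holden and X.~Sun, Percolation on triangulations: a bijective path to Liouville quantum gravity, \emph{Mem. Amer. Math. Soc.} (2023); arXiv:1807.01684.

\bibitem{bostan-kauers}
A.~Bostan and M.~Kauers, The complete generating function for Gessel walks is algebraic, \emph{Proc. Amer. Math. Soc.} 138 (2010), 3063--3078.

\bibitem{mbm-versailles}
M.~Bousquet-M\'elou, Counting walks in the quarter plane, in \emph{Mathematics and Computer Science II}, Birkh\"auser, 2002; arXiv:1708.06192.

\bibitem{mbm}
M.~Bousquet-M\'elou, Walks in the quarter plane: Kreweras' algebraic model, \emph{Ann. Appl. Probab.} 15 (2005), 1451--1491; arXiv:math/0401067.

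\bibitem{mbm-three}
M.~Bousquet-M\'elou, Enumeration of three-quadrant walks via invariants: some diagonally symmetric models, arXiv:2112.05776.

\bibitem{brown}
W.~G.~Brown, On the existence of square roots in certain rings of power series, \emph{Math. Ann.} 158 (1965), 82--89.

\bibitem{flatto-hahn}
L.~Flatto and S.~Hahn, Two parallel queues created by arrivals with two demands I, \emph{SIAM J. Appl. Math.} 44 (1984), 1041--1053.

\bibitem{gessel}
I.~M.~Gessel, A probabilistic method for lattice path enumeration, \emph{J. Statist. Plann. Inference} 14 (1986), 49--58.

\bibitem{gkk}
R.~Gross, E.~Kammerer and F.~R.~Klausen, From Kreweras walks to branching perimeter processes of percolated triangulations, arXiv:2607.28566.

\bibitem{kauers-zeilberger}
M.~Kauers and D.~Zeilberger, The quasi-holonomic ansatz and restricted lattice walks, arXiv:0806.4318.

\bibitem{kreweras}
G.~Kreweras, Sur une classe de probl\`emes li\'es au treillis des partitions d'entiers, \emph{Cahiers du B.U.R.O.} 6 (1965), 5--105.

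\bibitem{niederhausen}
H.~Niederhausen, The ballot problem with three candidates, \emph{European J. Combin.} 4 (1983).

\bibitem{stanley}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
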